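# From Multiscale Coarse Graining to an Optimal Quantum Markovian Master Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How closely can a Lindblad equation follow the exact dynamics of a weakly coupled open system? For Gaussian baths we determine the worst-case answer up to absolute constants. We divide the bath spectrum into nonnegative pieces and coarse grain each piece over its own time-scale. The resulting Lindblad equation has no free parameter. Its diamond-norm error is $O(\epsilon(1+\Gamma t))$, where $\Gamma$ is the dissipation rate and $\epsilon$ is a truncated first moment of the bath correlation function. The bound holds for every integrable correlation function, every system dimension and arbitrary driving. We then construct finite systems for which every quantum dynamical semigroup has an error of this order, so that the linear growth in time cannot be removed. The zero-temperature spin-boson model shows that the dependence on $\epsilon$ is also optimal for baths with long memory.

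## I. Introduction

The reduced dynamics of an open quantum system is a family of completely positive maps, which in applications is usually replaced by the solution of a Lindblad equation [1]. The weak-coupling limit of Davies [2] justifies this replacement when the dissipation is slow compared with the differences between Bohr frequencies, a condition that large systems do not meet. Lidar, Bihary and Whaley [3], continuing Ref. [4], gave another route. They coarse grained the exact map over a time $\tau$ and calculated the Lindblad coefficients perturbatively. Their equation is completely positive for any spectrum, but $\tau$ is left free, and the accuracy was tested only on a solvable model. The method was developed further in Refs. [5,6].

To compare the error estimates obtained since then, let $C(t)$ be the bath correlation function and define

$$
\Gamma=\int_{-\infty}^{\infty}|C(t)|\,dt,\qquad 
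\epsilon=\int_{-\infty}^{\infty}\min\{|t|,1/\Gamma\}\,|C(t)|\,dt . \tag{1.1}
$$

Here $\Gamma$ is of order $\lambda^2$ in the coupling strength $\lambda$. So is $\epsilon$ when $C$ has a finite first moment, and $\epsilon\to0$ with $\lambda$ in every case.

Mozgunov and Lidar [7] bounded the error of coarse graining by $O(\lambda)$ times a factor exponential in $\Gamma t$. Scandi and Alhambra [8] obtained $O(\lambda(1+\Gamma t))$. The universal Lindblad equation of Nathan and Rudner [9] achieves $O(\lambda^2(1+\Gamma t))$, provided that the Fourier transform $g$ of the *square root* of the spectrum has a finite first moment. This can fail when the spectrum has a zero or an edge. Time-uniform bounds are known for a fixed finite system under assumptions on its relaxation [10–12], the most recent being the $O(\lambda^2)$ bound of Pei and Chen [12]. Exponentially small errors are attainable if complete positivity is not required [13]. In the other direction, Refs. [14,15] exhibit small systems whose higher-order corrections are incompatible with the Lindblad form.

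These works leave two questions open. The first is whether the optimal order in the coupling can be reached, uniformly over systems, under a hypothesis on $C$ alone. The second is whether the growth with $t$ of the dimension-independent bounds is real. We settle both, with absolute constants $c_1,c_2>0$. Below, $\Phi_t$ denotes the exact reduced dynamics.

**Result 1.** For a stationary Gaussian bath with continuous, integrable $C$, and any finite system with a coupling operator of norm at most one, the Lindblad equation (2.11) generates maps $\Lambda_t$ with

$$
\|\Phi_t-\Lambda_t\|_\diamond\le c_1\,\epsilon\,(1+\Gamma t)\qquad(t\ge0). \tag{1.2}
$$

The system may be driven arbitrarily. If it is not driven, the Schrödinger-picture generator is time independent.

**Result 2.** Let $C(t)=(\Gamma/2\tau_c)e^{-|t|/\tau_c}$ with $\Gamma\tau_c\le c_2$, and let $T\ge1/\Gamma$. There is a finite system, with a time-independent Hamiltonian and a coupling operator of norm one, for which every semigroup of channels $\Lambda_t$ satisfies

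$$
\sup_{0\le t\le T}\|\Phi_t-\Lambda_t\|_\diamond\ge c_2\min\{1,\epsilon\Gamma T\}. \tag{1.3}
$$

Since $C$ is the autocorrelation of $g$, we have $\Gamma\le\|g\|_1^2$ and $\epsilon\le2\|g\|_1\|tg\|_1$. Thus Eq. (1.2) is, up to its constant, at least as strong as the bound of Ref. [9], and it remains valid when that bound is infinite. To our knowledge, Eq. (1.3) is the first proof that the error of every semigroup must accumulate.

We derive the master equation in Section II and calculate its parameters in Section III. Section IV proves Result 2. We apply the method to the spin-boson model in Section V and conclude in Section VI.

## II. From the Reduced Dynamics to the Master Equation

### A. Brief Review of the Reduced Dynamics

We set $\hbar=1$ and consider

$$
H=H_S(t)\otimes I+I\otimes H_B+A\otimes B,\qquad A=A^\dagger,\quad\|A\|\le1,
$$

with $H_S(t)$ given for all real $t$. The initial state is a product. The bath state is stationary and obeys Wick's theorem, with $\langle B\rangle=0$ and $C(t)=\langle B(t)B(0)\rangle$. In this section we work in the interaction picture, where the system enters only through the continuous Hermitian function $A(t)$, with $\|A(t)\|\le1$.

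Maps are measured in the diamond norm. A channel has norm one, and $\rho\mapsto{\rm Tr}_E(V\rho V'^\dagger)$ has norm at most $\|V\|\|V'\|$. For a Hermiticity-preserving map $\mathcal J$ we write

$$
\mathcal D[\mathcal J]\rho=\mathcal J\rho-\tfrac12\{\mathcal J^\dagger(I),\rho\},\qquad \|\mathcal D[\mathcal J]\|_\diamond\le2\|\mathcal J\|_\diamond .
$$

This is a Lindblad dissipator whenever $\mathcal J$ is completely positive.

It is convenient to cut off the bath memory at $1/\Gamma$. With $x_+=\max\{x,0\}$, let

$$
C_*(t)=C(t)(1-\Gamma|t|)_+,\qquad \gamma_*(\omega)=\int e^{i\omega t}C_*(t)\,dt .
$$

The function $\gamma_*$ is the bath spectrum convolved with a Fejér kernel. Hence

$$
0\le\gamma_*\le\Gamma,\qquad \int|C-C_*|\,dt=\Gamma\epsilon,\qquad\int|t|\,|C_*|\,dt\le\epsilon. \tag{2.1}
$$

The corresponding Redfield generator is $\mathcal R(t)=-i[H_{LS}(t),\cdot\,]+\mathcal D[\mathcal J_R(t)]$, where

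$$
\mathcal J_R(t)\rho=\int_0^\infty du\,\big[C_*(u)A(t-u)\rho A(t)+C_*(-u)A(t)\rho A(t-u)\big],
$$

$$
H_{LS}(t)=\frac1{2i}\int_0^\infty du\,\big[C_*(u)A(t)A(t-u)-{\rm h.c.}\big]. \tag{2.2}
$$

In particular $\|H_{LS}\|\le\Gamma/2$. The argument of Ref. [9], reproduced in Appendix A, gives

$$
\|\dot\Phi_t\|_\diamond\le2\Gamma,\qquad
\int_0^t\|\dot\Phi_s-\mathcal R(s)\Phi_s\|_\diamond\,ds\le12\,\epsilon(1+\Gamma t). \tag{2.3}
$$

The task is to replace $\mathcal J_R$ by a completely positive map without losing this accuracy.

### B. Coarse Graining over a Single Time-Scale

We use the window

$$
w(x)=\sqrt{\frac\pi2}\,\frac{\cos x}{\pi^2/4-x^2},\qquad w_\tau(x)=\tau^{-1/2}w(x/\tau).
$$

Its Fourier transform is $\sqrt{2\pi}\cos(\pi\nu/2)$ for $|\nu|\le1$, and zero otherwise. Thus $\|w_\tau\|_2=1$, and

$$
W_\tau(\nu)=\frac{|\hat w_\tau(\nu)|^2}{2\pi}=\tau\cos^2(\pi\tau\nu/2),\qquad|\nu|\le1/\tau,
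$$

is an even probability density with $\|W_\tau''\|_1=2\pi\tau^2$. The tail $m(s)=\int_s^\infty w^2$ is at most $1/2$ for $s\ge0$, and at most $s^{-3}$ for $s\ge\pi$. Therefore

$$
\int_0^\infty\big(2\sqrt{m(s)}+m(s)\big)\,ds<9. \tag{2.4}
$$

For a bounded function $f$ and square-integrable $\varphi,\psi$, define

$$
\hat A_\varphi(\omega)=\int\varphi(x)e^{i\omega x}A(x)\,dx,\qquad
\mathcal B_f(\varphi,\psi)\rho=\int\frac{d\omega}{2\pi}f(\omega)\hat A_\varphi(\omega)\rho\hat A_\psi(\omega)^\dagger .
$$

As in the operator Fourier transform of Ref. [16], Parseval's identity gives $\int\frac{d\omega}{2\pi}\hat A_\varphi^\dagger\hat A_\varphi\le\|\varphi\|_2^2 I$. Treating $\omega$ as an environment label, we obtain

$$
\|\mathcal B_f(\varphi,\psi)\|_\diamond\le\|f\|_\infty\|\varphi\|_2\|\psi\|_2. \tag{2.5}
$$

With $w_{\tau,t}(x)=w_\tau(x-t)$, the coarse-grained jump map is

$$
\mathcal J_{f,\tau}(t)=\mathcal B_f(w_{\tau,t},w_{\tau,t}).
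$$

It has norm at most $\|f\|_\infty$ and is completely positive if $f\ge0$. The dissipator of Ref. [3] has this form, with a rectangular window and with $f$ the bath spectrum.

We now compare this map with the Redfield form. Suppose temporarily that $A(x)$ has compact support, and let $\chi_t$ be the indicator function of $x<t$. Multiplication by $w_{\tau,s}$ is a convolution in frequency, so Parseval's identity in $s$ yields

$$
\int ds\,\mathcal B_f(\chi_tw_{\tau,s},\chi_tw_{\tau,s})=\mathcal B_{f*W_\tau}(\chi_t,\chi_t). \tag{2.6}
$$

For $s<t$, Eq. (2.5) shows that the integrand differs from $\mathcal J_{f,\tau}(s)$ by at most $2\|f\|_\infty\sqrt{m((t-s)/\tau)}$. For $s>t$, its norm is at most $\|f\|_\infty m((s-t)/\tau)$. By Eq. (2.4),

$$
\Big\|\int_{-\infty}^t\mathcal J_{f,\tau}(s)\,ds-\mathcal B_{f*W_\tau}(\chi_t,\chi_t)\Big\|_\diamond\le9\tau\|f\|_\infty . \tag{2.7}
$$

On the other hand,

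$$
\mathcal B_{\gamma_*}(\chi_t,\chi_t)\rho=\iint_{x,y<t}C_*(y-x)A(x)\rho A(y)\,dx\,dy=\int_{-\infty}^t\mathcal J_R(s)\rho\,ds. \tag{2.8}
$$

These equations display the difficulty with a single time-scale. The window blurs the spectrum $f$ into $f*W_\tau$, which calls for a long $\tau$. The error $\tau\|f\|_\infty$ calls for a short one.

### C. Coarse Graining over Many Time-Scales

The conflict disappears if only a small part of the spectrum is assigned to long windows. Let $\tau_j=20^j\epsilon/\Gamma$ for $j\ge0$. In Section III we construct functions $\gamma_j\ge0$ such that

$$
\gamma_*=\sum_{j\ge0}\gamma_j*W_{\tau_j}\quad\text{uniformly in }\omega, \tag{2.9}
$$

$$
\sum_j\|\gamma_j\|_\infty\le16\,\Gamma,\qquad\sum_j\tau_j\|\gamma_j\|_\infty\le301\,\epsilon. \tag{2.10}
$$

The master equation is

$$
\dot\rho=\mathcal L(t)\rho,\qquad
\mathcal L(t)=-i[H_{LS}(t),\cdot\,]+\sum_{j:\ \tau_j\le1/\Gamma}\mathcal D[\mathcal J_{\gamma_j,\tau_j}(t)]. \tag{2.11}
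$$

It is of Lindblad form, and it involves $1+\lfloor\log_{20}(1/\epsilon)\rfloor$ time-scales.

To bound its error, let $\mathcal L_\infty$ be the same generator with all $j$ included. By Eq. (2.10),

$$
\|\mathcal L_\infty\|_\diamond\le33\Gamma,\qquad\|\mathcal L_\infty-\mathcal L\|_\diamond\le602\,\Gamma\epsilon .
$$

We sum Eq. (2.7) over $j$, use Eqs. (2.8) and (2.9), and subtract the results at times $t$ and $0$. The Lamb shifts in $\mathcal R$ and $\mathcal L_\infty$ are identical, so

$$
\mathcal S(t)=\int_0^t[\mathcal R(s)-\mathcal L_\infty(s)]\,ds
\quad\text{satisfies}\quad
\|\mathcal S(t)\|_\diamond\le4\cdot9\cdot301\,\epsilon. \tag{2.12}
$$

The assumption of compact support can now be removed. If $A(x)$ is set to zero for $|x|>R$, both generators converge boundedly as $R\to\infty$.

Let $\Lambda_\infty(t,s)$ be the propagator of $\mathcal L_\infty$, which is a channel. Duhamel's formula and an integration by parts, in the manner of Ref. [17], give

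$$
\Phi_t-\Lambda_\infty(t,0)=\mathcal S(t)\Phi_t+\int_0^t\Lambda_\infty(t,s)\Big[(\dot\Phi_s-\mathcal R\Phi_s)+\mathcal L_\infty\mathcal S\Phi_s-\mathcal S\dot\Phi_s\Big]ds .
$$

By Eqs. (2.3) and (2.12), the norm of the right side is at most

$$
12\epsilon(1+\Gamma t)+10836\,\epsilon(1+35\Gamma t).
$$

Replacing $\mathcal L_\infty$ by $\mathcal L$ adds at most $602\,\epsilon\Gamma t$. Given Eqs. (2.9) and (2.10), this proves Result 1 with $c_1=4\times10^5$. We have made no attempt to reduce this constant.

## III. Explicit Construction of the Master Equation Parameters

### A. Extracting One Piece of the Spectrum

An ordinary decomposition of $\gamma_*$ into scales would not serve, because its pieces change sign. We use a nonlinear rule, similar in spirit to the decompositions of nonnegative functions of Fefferman and Phong [18]. Let

$$
\Delta(f,\ell)=\sup_{\omega,\ |\nu|\le\ell}|f(\omega+\nu)+f(\omega-\nu)-2f(\omega)| .
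$$

Starting from $r_0=\gamma_*$, define

$$
d_j=\Delta(r_j,1/\tau_j),\qquad\gamma_j=(r_j-d_j)_+,\qquad r_{j+1}=r_j-\gamma_j*W_{\tau_j}. \tag{3.1}
$$

We first show that the remainder stays nonnegative. Suppose that $r_j\ge0$ and $|\nu|\le1/\tau_j$. If at least one of $\gamma_j(\omega\pm\nu)$ is positive, then

$$
\gamma_j(\omega+\nu)+\gamma_j(\omega-\nu)\le r_j(\omega+\nu)+r_j(\omega-\nu)-d_j\le2r_j(\omega).
$$

If both vanish, the left side is again at most $2r_j(\omega)$. Averaging with the even density $W_{\tau_j}$ gives $r_{j+1}\ge0$. Moreover, $\gamma_j\ge r_j-d_j$ and $|r_j*W_{\tau_j}-r_j|\le d_j/2$. Hence

$$
0\le r_{j+1}\le\tfrac32d_j . \tag{3.2}
$$

Next we show that the extracted piece is smooth. Since $0\le r_j-\gamma_j\le d_j$, we have $\Delta(\gamma_j,1/\tau_j)\le3d_j$. The function $W''_{\tau_j}$ is even and has zero integral, so

$$
\|(\gamma_j*W_{\tau_j})''\|_\infty\le\tfrac12\|W_{\tau_j}''\|_1\,\Delta(\gamma_j,1/\tau_j)\le3\pi\tau_j^2d_j. \tag{3.3}
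$$

### B. Summing over the Time-Scales

Put $b_j=\tau_jd_j$ and $\beta_j=\tau_j\Delta(\gamma_*,1/\tau_j)$. Because $r_j=\gamma_*-\sum_{i<j}\gamma_i*W_{\tau_i}$, Eq. (3.3) implies

$$
b_j\le\beta_j+3\pi\sum_{i<j}20^{-(j-i)}b_i .
$$

We sum over $j\le J$, use $3\pi/19<1/2$, and let $J\to\infty$. This gives $\sum_jb_j\le2\sum_j\beta_j$.

Since $|2\cos x-2|\le\min\{4,x^2\}$,

$$
\sum_j\beta_j\le\int dt\,|C_*(t)|\sum_j\min\{4\tau_j,t^2/\tau_j\}\le5\int|t|\,|C_*(t)|\,dt\le5\epsilon .
$$

Here the inner sum splits at $\tau_j=|t|/2$ into two geometric series, each bounded by $\frac{40}{19}|t|$. Thus $\sum_jb_j\le10\epsilon$.

In particular $d_j\to0$, and Eq. (3.2) proves Eq. (2.9). Finally, $\|\gamma_0\|_\infty\le\Gamma$ and $\|\gamma_{j+1}\|_\infty\le\frac32d_j$, so that

$$
\sum_j\|\gamma_j\|_\infty\le\Gamma+\frac{15\epsilon}{\tau_0}=16\Gamma,\qquad
\sum_j\tau_j\|\gamma_j\|_\infty\le\epsilon+30\sum_jb_j\le301\epsilon .
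$$

This establishes Eq. (2.10).

### C. Summary of the Procedure

For a time-independent $H_S$, write $A(t)=\sum_\Omega e^{-i\Omega t}A_\Omega$. The master equation is obtained as follows.

1. Calculate $\Gamma$, $\epsilon$ and $\gamma_*$ from the correlation function.
2. Iterate Eq. (3.1) while $\tau_j\le1/\Gamma$. This step involves the bath alone.
3. Form the matrix
$$
a_{\Omega\Omega'}=\sum_{j:\ \tau_j\le1/\Gamma}\int d\omega\,\gamma_j(\omega)\sqrt{W_{\tau_j}(\omega-\Omega)\,W_{\tau_j}(\omega-\Omega')} .
$$
It is a Gram matrix and hence positive semidefinite.
4. In the Schrödinger picture, Eq. (2.11) reads
$$
\dot\rho=-i[H_S+H_{LS}(0),\rho]+\sum_{\Omega,\Omega'}a_{\Omega\Omega'}\Big(A_\Omega\rho A_{\Omega'}^\dagger-\tfrac12\{A_{\Omega'}^\dagger A_\Omega,\rho\}\Big).
$$

The construction extends to an interaction $\sum_\alpha A_\alpha\otimes B_\alpha$ with mutually uncorrelated $B_\alpha$. One replaces $|C|$ by $\sum_\alpha|C_\alpha|$ in Eq. (1.1) and applies Eq. (3.1) to each spectrum, with common times $\tau_j$. Every estimate above is then a sum over $\alpha$, and Eq. (1.2) holds with the same constant.

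## IV. Optimality of the Error Bound

The idea behind Result 2 is as follows. The exact evolution applies the operators $A(t)$ in time order. To reproduce the bath correlations, a single jump of a semigroup must be a superposition of $A(t)$ at different times. Two jumps in quick succession then apply some of these operators in the wrong order. We build a system that retains a record of the order, and show that such events occur at a rate of order $\epsilon\Gamma$.

### A. The Model

Let $B(t)=\xi(t)$ be real Gaussian noise with covariance $C(t)=(\Gamma/2\tau_c)e^{-|t|/\tau_c}$. Then $\epsilon\le\Gamma\tau_c$. The exact maps are averages of unitary conjugations, so they preserve the identity.

Let $\sigma$ be a sufficiently small absolute constant. The constants in $O(\cdot)$ below do not depend on it. Set

$$
h=\sigma\tau_c,\qquad q=h^2C(0)=\tfrac12\sigma^2\Gamma\tau_c,\qquad n=\lceil\sigma^4/q\rceil,\qquad\theta=nq .
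$$

We assume $\Gamma\tau_c\le2\sigma^3$. Then

$$
n\ge1/\sigma,\qquad\sigma^4\le\theta\le2\sigma^4,\qquad\Gamma nh\le4\sigma^3 .
$$

Time is divided into steps of length $h$ and blocks of $n$ steps. There are $P=\lfloor T/nh\rfloor\ge T/2nh$ complete blocks, and we put $N=4Pn$.

We write ${\rm tr}$ for the normalized trace, $\langle X,Y\rangle={\rm tr}\,X^\dagger Y$, and $\|X\|_2^2=\langle X,X\rangle$. The same notation applies to operators from the system into the system and an environment.

Let $u_j$, $j\in\mathbb Z_N$, be independent Haar-random conjugates of a traceless Hermitian unitary of even size $D$. By strong asymptotic freeness [19], the normalized trace and the operator norm of each polynomial in the $u_j$ converge almost surely as $D\to\infty$. The limits are those of the generators of the free product of $N$ copies of $\mathbb Z_2$, in its regular representation.

In that representation, distinct reduced words are orthonormal. Also $u_j=\ell_j+\ell_j^\dagger$, where $\ell_j$ prefixes the letter $j$ to words not beginning with it. The $\ell_j$ have orthogonal ranges, so $\|\sum_jc_ju_j\|\le2|c|$, with $|c|$ the Euclidean norm. This is the simplest case of Haagerup's inequality [20]. We fix a realization for which the convergence holds. By compactness of the unit sphere, the bound $3|c|$ then holds for all $c$ once $D$ is large.

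We add a clock with positions $x\in\mathbb Z_{Nm}$. Its momentum $p$ has eigenvalues in $[0,2\pi)$ and satisfies $e^{-ip}|x\rangle=|x+1\rangle$. The system is

$$
H_S=\frac mh\,p\otimes I,\qquad A=\sum_x|x\rangle\langle x|\otimes u_{\lfloor x/m\rfloor}.
$$

We call the operators $A_j=A(jh)$ *letters*. At each clock position they are a cyclic relabeling of the $u_j$, so

$$
\Big\|\sum_jc_jA_j\Big\|\le3|c|. \tag{4.1}
$$

The clock phase $y=(x\bmod m)/m$ commutes with the letters. A word is *ordered* if its indices strictly increase from right to left.

From now on we omit errors that vanish as $m,D\to\infty$ with the other parameters fixed. They come from finitely many words, with coefficients bounded independently of the semigroup being tested, and so they are uniform in that semigroup. With this convention, distinct reduced words are orthonormal at each value of $y$.

Let $U_\xi(l,k)$ be the interaction-picture unitary from time $kh$ to time $lh$, and let $\Phi(l,k)$ be the averaged channel. Appendix B establishes two facts.

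(a) $U_\xi(l,k)$ is a combination of ordered words in $A_k,\dots,A_l$, with coefficients that are functions of $y$.

(b) With $\xi_j=\int_{jh}^{(j+1)h}\xi(t)\,dt$ and $Y=\sum_{j=0}^{n-1}\xi_jA_j$,

$$
\mathbb E\|U_\xi(n,0)-I+iY\|_2^2=O(\sigma\theta). \tag{4.2}
$$

Directly from the covariance, $\mathbb E\xi_j^2=q(1+O(\sigma))$ and $\mathbb E(\xi_{j+1}-\xi_j)^2\le2\sigma q$.

### B. The Structure of a Single Jump

Suppose that a semigroup has error $\delta\le\sigma^5$ on $[0,T]$. Let $\Lambda(l,k)$ be its interaction-picture propagator from $kh$ to $lh$. Both evolutions are time homogeneous, so

$$
\|\Lambda(l,k)-\Phi(l,k)\|_\diamond\le\delta\qquad(0\le k\le l\le Pn). \tag{4.3}
$$

By Eq. (2.3), $\|\Lambda(l,k)-{\rm id}\|_\diamond\le\kappa:=9\sigma^3$ whenever $l-k\le n$.

Choose Kraus operators $M_a$ for $\Lambda(1,0)$ with ${\rm tr}\,M_a=0$ for $a\ge1$. This is always possible by a unitary recombination. The Kraus operators of step $k$ are $M_a(k)=e^{iH_Skh}M_ae^{-iH_Skh}$. We call the outcomes $a\ge1$ jumps, and sums over $a$ or $b$ will run over jumps only.

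Let $K(l,k)=M_0(l-1)\cdots M_0(k)$ and $K_k=K(k,0)$. Appendix C shows that there are phases $z_k$ such that, for $l-k\le n$,

$$
\|K(l,k)-z_{l-k}I\|\le14\kappa,\qquad
\sum_{k<n}\sum_aK_k^\dagger M_a(k)^\dagger M_a(k)K_k\le6\kappa I. \tag{4.4}
$$

In particular, $n\sum_a\|M_a\|_2^2=O(\kappa)$.

As in Ref. [3], we describe a channel by its matrix $\chi=\sum|M\rangle\langle M|$, where the Kraus operators $M$ are regarded as vectors. This is the Choi state, so the trace distance between two such matrices is at most the diamond distance between the channels.

Decompose $\Lambda(n,0)$ according to its first jump:

$$
\Lambda(n,0)\rho=K_n\rho K_n^\dagger+\sum_{k<n}\sum_a\Lambda(n,k+1)\big[M_a(k)K_k\rho K_k^\dagger M_a(k)^\dagger\big]. \tag{4.5}
$$

We compress its $\chi$ matrix to the traceless operators. The first term contributes $O(\kappa^2)$ in trace norm. Each remaining term is within $O(\kappa)\|M_a\|_2^2$ of $|M_a(k)\rangle\langle M_a(k)|$. Comparison with Eqs. (4.2) and (4.3) gives

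$$
\Big\|\sum_{k<n}\sum_a|M_a(k)\rangle\langle M_a(k)|-\mathbb E|Y\rangle\langle Y|\Big\|_1
=O(\kappa^2+\delta+\theta\sqrt\sigma)=O(\theta\sqrt\sigma). \tag{4.6}
$$

Write $M_a=L_a+E_a$, where $L_a=\sum_jc_{aj}A_j$ is the orthogonal projection onto the span of the letters. Put $\mu(j)=\sum_a|c_{aj}|^2$, with $-N/2<j\le N/2$. A shift by $k$ steps sends $A_j$ to $A_{j+k}$. Testing Eq. (4.6) on the span of the letters and on its complement, we find

$$
\sum_j\mu(j)=q\,(1+O(\sqrt\sigma)),\qquad\sum_a\|E_a\|_2^2=O(q\sqrt\sigma). \tag{4.7}
$$

Next we test it on the letters outside $\{0,\dots,n-1\}$. Each index with $|j|>n/4$ is sent outside this set by at least $n/4$ of the shifts $k$. Hence

$$
\sum_{|j|>n/4}\mu(j)=O(q\sqrt\sigma).
$$

Finally we test it on $(S-I)^\dagger(S-I)$, where $S$ shifts the letters by one. This gives

$$
\sum_{a,j}|c_{a,j+1}-c_{aj}|^2=O(q\sqrt\sigma).
$$

By the Cauchy–Schwarz inequality, the total variation of $\mu$ is $O(q\sigma^{1/4})$. Its average is $O(q/N)$, so $\max_j\mu(j)=O(q\sigma^{1/4})$.

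A jump is therefore spread over many letters. For small $\sigma$ we can choose an integer $j_*$ such that

$$
I_-=[-n/4,\,j_*-2],\qquad I_+=[j_*,\,n/4]
$$

both have $\mu$-weight at least $q/3$.

### C. Two Consecutive Jumps

Let $L_a^\pm=\sum_{j\in I_\pm}c_{aj}A_j$. For $n/4<k<3n/4-1$, define

$$
F_{kab}=L_b^-(k+1)\,L_a^+(k).
$$

This operator contains only words $A_iA_j$ with $0<i<j<n$, which are in the wrong order. Put $s_a^2=\sum_j|c_{aj}|^2$, so that $\sum_as_a^2=O(q)$. Equation (4.1) gives

$$
\|L_a\|\le3s_a,\qquad\|F_{kab}\|\le9s_as_b .
$$

There are at least $n/3$ allowed values of $k$. Orthonormality of the words gives

$$
f^2:=\sum_{k,a,b}\|F_{kab}\|_2^2=\sum_{k,a,b}\langle F_{kab},L_b(k+1)L_a(k)\rangle\ge\frac{\theta q}{27}. \tag{4.8}
$$

We must show that this contribution survives the evolution before and after the block. Fix a block $\beta\in\{0,\dots,P-1\}$, and translate the operators above by $\beta n$ steps. Let $Q_\beta$ project onto the span of the words

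$$
w''A_iA_jw',\qquad\beta n<i<j<(\beta+1)n,
$$

with arbitrary functions of $y$ as coefficients. Here $w'$ is an ordered word in $A_0,\dots,A_{\beta n}$, and $w''$ is an ordered word in $A_{(\beta+1)n},\dots,A_{Pn}$. Define

$$
p_\beta={\rm Tr}\big(Q_\beta\,\chi[\Lambda(Pn,0)]\big).
$$

Two channels at diamond distance at most $\delta$ have Stinespring isometries, on a common environment, at operator distance at most $\sqrt\delta$ [21]. Choose such isometries $V,V_0$ for $\Lambda$ and $\Phi$ before the block, and $V',V_0'$ after it. Let $U$ be the isometry that records the Kraus indices within the block. Let $|k,a,b\rangle$ be the record with jumps $a,b$ at steps $k,k+1$ and no other jump.

The vector $\Psi=V'UV$ purifies $\chi[\Lambda(Pn,0)]$. We compare it with

$$
\Xi=V_0'\Big(\sum_{k,a,b}z_kz_{n-k-2}\,F_{kab}\otimes|k,a,b\rangle\Big)V_0 .
$$

The exact channel preserves the identity, so for system operators $Z,Z'$,

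$$
\langle ZV_0,Z'V_0\rangle=\langle Z,Z'\rangle. \tag{4.9}
$$

Thus $\|\Xi\|_2=f$. By fact (a), $\Xi$ lies in the range of $Q_\beta\otimes I$. Consequently $\sqrt{p_\beta}\ge|\langle\Xi,\Psi\rangle|/f$.

The overlap is

$$
\langle\Xi,\Psi\rangle=\sum_{k,a,b}\big\langle F_{kab}V_0,\;G_kM_b(k+1)X_{ka}\big\rangle, \tag{4.10}
$$

where

$$
G_k=\bar z_{n-k-2}\,V_0'^\dagger V'K(n,k+2),\qquad X_{ka}=\bar z_kM_a(k)K_kV .
$$

The operator $G_k$ acts on the system alone. It is a contraction, and $\|G_k-I\|\le\sqrt\delta+14\kappa=O(\sigma^2)$. Also,

$$
X_{ka}-L_a(k)V_0=\bar z_kM_a(k)K_k(V-V_0)+M_a(k)(\bar z_kK_k-I)V_0+E_a(k)V_0 .
$$

Applying Eqs. (4.4), (4.7) and (4.9) to these three terms, we obtain

$$
\sum_{k,a}\|X_{ka}-L_a(k)V_0\|_2^2=O(\kappa\delta+\kappa^2\theta+\theta\sqrt\sigma)=O(\theta\sqrt\sigma). \tag{4.11}
$$

It follows that $\sum_{k,a}\|X_{ka}\|_2^2=O(\theta)$.

We now insert $M_b=L_b+E_b$ into Eq. (4.10). We have no useful bound on the operator norm of $E_b$, so we move it to the left of the inner product and use Eq. (4.9). Each term containing $E_b$ is then at most

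$$
\|E_b(k+1)^\dagger G_k^\dagger F_{kab}\|_2\,\|X_{ka}\|_2\le9s_as_b\|E_b\|_2\|X_{ka}\|_2 .
$$

In each term containing $L_b$, we replace $G_k$ by $I$ and $X_{ka}$ by $L_a(k)V_0$. The change is at most

$$
27s_as_b^2\big(\|G_k-I\|\,\|X_{ka}\|_2+\|X_{ka}-L_a(k)V_0\|_2\big).
$$

By the Cauchy–Schwarz inequality and Eqs. (4.7) and (4.11), each of these two errors sums to $O(\sigma^{1/4}\theta q)$. What remains is $f^2$, by Eqs. (4.8) and (4.9). For small $\sigma$ we conclude that $|\langle\Xi,\Psi\rangle|\ge f^2/2$, and therefore

$$
p_\beta\ge f^2/4\ge\theta q/108 .
$$

### D. Accumulation of the Error

Each word defining $Q_\beta$ has exactly one adjacent pair in the wrong order, located in block $\beta$. The projectors $Q_\beta$ are therefore orthogonal to one another and to the ordered words. By fact (a), the exact $\chi$ matrix is supported on the ordered words. Hence

$$
\delta\ge\sum_\beta p_\beta\ge\frac{T}{2nh}\,\frac{nq^2}{108}=\frac{\sigma^3}{864}\,\Gamma^2\tau_cT .
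$$

We finally choose $m$ and $D$ large enough to absorb the omitted errors. Every semigroup then has

$$
\delta\ge\min\{\sigma^5,\;10^{-3}\sigma^3\epsilon\Gamma T\},
$$

which proves Result 2.

## V. Example: The Spin-Boson Model at Zero Temperature

### A. The Error Bound

Consider a boson bath in its vacuum, with spectral density

$$
J(\omega)=\lambda^2\omega_c^{1-s}\omega^se^{-\omega/\omega_c},\qquad\omega>0,\quad s>0 .
$$

Then

$$
C(t)=\int_0^\infty J(\omega)e^{-i\omega t}\,d\omega=\frac{s!\,\lambda^2\omega_c^2}{(1+i\omega_ct)^{s+1}} .
$$

As $\lambda\to0$, we have $\Gamma\asymp\lambda^2\omega_c$ and

$$
\epsilon\asymp\begin{cases}\lambda^{2s},&0<s<1,\\ \lambda^2\ln(1/\lambda),&s=1,\\ \lambda^2,&s>1,\end{cases} \tag{5.1}
$$

with constants depending only on $s$. Result 1 gives these errors on the relaxation time-scale for every finite system, including driven ones.

For comparison, the function $g$ of Ref. [9] decays as $|t|^{-1-s/2}$. Its first moment is infinite for all $s\le2$, which includes the Ohmic case. For $1<s\le2$, the coarse-graining bound of Ref. [7] is of order $\lambda$, whereas Eq. (5.1) gives $\lambda^2$.

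### B. Comparison with the Exact Solution for Pure Dephasing

Take one qubit with $A=\sigma_z$ and $H_S\propto\sigma_z$. Its coherence is multiplied by a free phase and by $e^{-\zeta(t)}$, where [3]

$$
\zeta(t)=4\int_0^\infty J(\omega)\frac{1-\cos\omega t}{\omega^2}\,d\omega .
$$

If any semigroup has error $\delta$ on $[0,2t]$, the triangle inequality gives $\|\Phi_{2t}-\Phi_t^2\|_\diamond\le3\delta$. Thus

$$
3\delta\ge|e^{-\zeta(2t)}-e^{-2\zeta(t)}| .
$$

For $\omega_ct\to\infty$, the ratio $\zeta(t)/\lambda^2$ is asymptotically proportional to $(\omega_ct)^{1-s}$, to $\ln(\omega_ct)$, or to a constant, in the three cases of Eq. (5.1). At $t=1/(2\Gamma)$ we therefore have

$$
\zeta(t)\asymp\epsilon,\qquad\frac{\zeta(2t)}{\zeta(t)}\to\max\{1,2^{1-s}\}<2 .
$$

It follows that $\delta$ is at least a positive $s$-dependent multiple of $\epsilon$. All three rates in Eq. (5.1) are optimal, including the Ohmic logarithm.

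## VI. Conclusions

Coarse graining reaches the best worst-case accuracy available to a Lindblad equation, provided that different parts of the bath spectrum are averaged over different times. The times and coefficients are fixed by the correlation function, which need only be continuous and integrable. For $T\ge1/\Gamma$ and small $\epsilon$, the worst-case error of the best semigroup is of exact order $\min\{1,\epsilon\Gamma T\}$. For baths with a finite memory time, the general limit of validity of the semigroup description is thus a time of order $\lambda^{-4}$. No choice of Lindblad coefficients extends it.

These statements have limits. The constants in our proofs are far from sharp. The decomposition (3.1) is scalar, so it does not cover arbitrary cross-correlations between several bath operators. The lower bound uses a large system and the diamond norm, and it leaves room for better bounds for a fixed system, under mixing assumptions, or for local observables. It also uses time homogeneity in an essential way. We have not determined the optimal error when a time-dependent Lindblad generator is allowed for an undriven system.

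## Appendix A: The Born–Markov Estimate

We follow Ref. [9]. Since $C$ is bounded, the Dyson series with Wick contractions converges absolutely. Let $\mathcal A^+(s)$ and $\mathcal A^-(s)$ denote left and right multiplication by $A(s)$. Let $\Phi_t^\pm(s)$ be the reduced map obtained by inserting $\mathcal A^\pm(s)$ into the joint evolution at time $s\le t$. These maps have norm at most one.

Contracting the last bath operator with each earlier one gives the exact equation

$$
\dot\Phi_t\rho=-\int_0^tdu\,\big[A(t),\;C(u)\Phi_t^+(t-u)\rho-C(-u)\Phi_t^-(t-u)\rho\big]. \tag{A1}
$$

Hence $\|\dot\Phi_t\|_\diamond\le4\int_0^\infty|C|=2\Gamma$. The same equation with one more insertion gives $\|\partial_t\Phi_t^\pm(s)\|_\diamond\le2\Gamma$. Since $\Phi_s^\pm(s)=\mathcal A^\pm(s)\Phi_s$,

$$
\|\Phi_t^\pm(t-u)-\mathcal A^\pm(t-u)\Phi_t\|_\diamond\le\min\{2,4\Gamma u\}\le4\Gamma\min\{u,1/\Gamma\}.
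$$

Making this replacement in Eq. (A1) costs at most $8\Gamma\epsilon$. Extending the integral to infinity costs $4\int_t^\infty|C|$, and replacing $C$ by $C_*$ costs $2\Gamma\epsilon$. The result is $\mathcal R(t)\Phi_t$. Finally,

$$
4\int_0^tds\int_s^\infty|C(u)|\,du=4\int_0^\infty\min\{u,t\}\,|C(u)|\,du\le2\epsilon(1+\Gamma t),
$$

which completes the proof of Eq. (2.3).

## Appendix B: The Exact Evolution of the Clock Model

We first show that time may be rounded to a multiple of $h/m$. Let $\Pi$ project onto $m$ consecutive clock sites. In the momentum basis, its matrix elements at cyclic distance $d\ne0$ from the diagonal have modulus at most $1/(2d)$.

Consider $\|e^{i\alpha p}\Pi e^{-i\alpha p}-\Pi\|_2^2$ for $0\le\alpha\le1$. The elements with $d>d_0$ contribute $O(1/d_0)$. For $d\le d_0$, the two momenta differ by at most $2\pi d_0/(Nm)$, except in a fraction $O(d_0/Nm)$ of the rows. Letting $m\to\infty$ and then $d_0\to\infty$ shows that the norm vanishes uniformly in $\alpha$.

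Since $A$ is a sum of $N$ terms of the form $\Pi\otimes u_j$, rounding $t$ down changes $A(t)$ by $o(1)$ in the norm $\|\cdot\|_2$. By Duhamel's formula, it changes $U_\xi$ by at most $o(1)\int|\xi|$, which vanishes in mean square.

After rounding, $A(t)=A_{\lfloor t/h+y\rfloor}$. Hence

$$
U_\xi(l,k)=e^{-i\phi_lA_l}\cdots e^{-i\phi_kA_k},
$$

where $\phi_j$ is the integral of $\xi$ over $[(j-y)h,(j+1-y)h]\cap[kh,lh]$. Expanding each factor as $\cos\phi_j-iA_j\sin\phi_j$ proves fact (a).

For fact (b), take $(l,k)=(n,0)$ and let $\Theta=\sum_j\phi_j^2$. Since $\mathbb E\phi_j^2\le q$ and the noise is Gaussian, $\mathbb E\Theta^2=O(\theta^2)$ and $\mathbb E\Theta^3=O(\theta^3)$. In the expansion of the product:

- the coefficient of the empty word differs from one by at most $\Theta/2$;
- the coefficient of $A_j$ differs from $-i\phi_j$ by at most $|\phi_j|\Theta$;
- the squared coefficients of the longer words sum to at most $\Theta^2$.

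For $0<j<n$ we have $\mathbb E(\phi_j-\xi_j)^2\le2h^2[C(0)-C(h)]\le2\sigma q$. The two endpoints contribute $O(q)$. The total mean-square error is $O(\theta^2+\sigma\theta+q)=O(\sigma\theta)$, which is Eq. (4.2).

## Appendix C: Evolution without Jumps

The dominance of one Kraus operator in a nearly unitary channel is a familiar idea [22]. We need the dimension-independent form (4.4), which we prove by induction for $\kappa\le1/140$.

The case $K_0=I$ is trivial. Suppose that $\|K_k-z_kI\|\le14\kappa\le1/10$ for all $k<l$, where $l\le n$. Since the jumps are traceless,

$$
|{\rm tr}\,M_a(k)K_k|=|{\rm tr}\,M_a(k)(K_k-z_kI)|\le\tfrac1{10}\|M_a\|_2\le\tfrac19\|M_a(k)K_k\|_2. \tag{C1}
$$

Let $\psi$ be any unit vector of the system. Take the maximally entangled state $|\Omega\rangle$ of the system and a reference, a unit reference vector $|e\rangle$, and one extra qubit. Form

$$
|\eta\rangle=2^{-1/2}\big(|\Omega\rangle|0\rangle+|\psi\rangle|e\rangle|1\rangle\big),\qquad|v_{ka}\rangle=M_a(k)K_k|\eta\rangle .
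$$

Equation (C1) and the Cauchy–Schwarz inequality give

$$
|\langle\eta|v_{ka}\rangle|^2\le\tfrac12\big(1+\tfrac1{81}\big)\|v_{ka}\|^2\le0.51\|v_{ka}\|^2 .
$$

Apply Eq. (4.5), with $l$ in place of $n$, to $|\eta\rangle$, and measure $I-|\eta\rangle\langle\eta|$. The total probability is at most $\kappa$. The evolution after each first jump is within $\kappa$ of the identity, so that jump contributes at least $(0.49-\kappa)\|v_{ka}\|^2$. Thus $\sum_{k<l,a}\|v_{ka}\|^2\le3\kappa$.

Since $\|v_{ka}\|^2\ge\frac12\|M_a(k)K_k\psi\|^2$ and $\psi$ is arbitrary,

$$
I-K_l^\dagger K_l=\sum_{k<l}\sum_aK_k^\dagger M_a(k)^\dagger M_a(k)K_k\le6\kappa I .
$$

The completely positive map formed by the terms with a jump therefore has norm at most $6\kappa$. Hence $\rho\mapsto K_l\rho K_l^\dagger$ is within $7\kappa$ of the identity map.

Apply this map to $|\psi\rangle|e\rangle\langle\Omega|$ and multiply on the right by $|\Omega\rangle$. As $\psi$ is arbitrary, we obtain

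$$
\big\|\overline{{\rm tr}K_l}\;K_l-I\big\|\le7\kappa .
$$

Because $\|K_l\|\le1$, this also gives $|{\rm tr}K_l|\ge1-7\kappa$. With $z_l={\rm tr}K_l/|{\rm tr}K_l|$, it follows that $\|K_l-z_lI\|\le14\kappa$, which closes the induction. Finally, $K(l,k)$ is unitarily conjugate to $K_{l-k}$, and Eq. (4.4) is proved.

## References

[1] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976); V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976).

[2] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[3] D. A. Lidar, Z. Bihary and K. B. Whaley, Chem. Phys. **268**, 35 (2001).

[4] D. Bacon, D. A. Lidar and K. B. Whaley, Phys. Rev. A **60**, 1944 (1999).

[5] G. Schaller and T. Brandes, Phys. Rev. A **78**, 022106 (2008).

[6] C. Majenz, T. Albash, H.-P. Breuer and D. A. Lidar, Phys. Rev. A **88**, 012103 (2013).

[7] E. Mozgunov and D. A. Lidar, Quantum **4**, 227 (2020).

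[8] M. Scandi and Á. M. Alhambra, arXiv:2505.20064.

[9] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[10] M. Merkli, arXiv:1908.01984; arXiv:2105.00023.

[11] T. Ikeuchi and T. Mori, arXiv:2604.21366.

[12] J.-H. Pei and J.-F. Chen, arXiv:2611.24911.

[13] J. Agerskov and F. Nathan, arXiv:2603.04504.

[14] D. Tupkary, A. Dhar, M. Kulkarni and A. Purkayastha, Phys. Rev. A **105**, 032208 (2022).

[15] M. Tokieda, C. Elouard, A. Sarlette and P. Rouchon, Phys. Rev. A **109**, 062206 (2024).

[16] C.-F. Chen, M. J. Kastoryano, F. G. S. L. Brandão and A. Gilyén, arXiv:2303.18224.

[17] D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022); arXiv:2603.26606.

[18] C. Fefferman and D. H. Phong, Proc. Natl. Acad. Sci. USA **75**, 4673 (1978).

[19] B. Collins and C. Male, Ann. Sci. Éc. Norm. Supér. **47**, 147 (2014).

[20] U. Haagerup, Invent. Math. **50**, 279 (1979).

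[21] D. Kretschmann, D. Schlingemann and R. F. Werner, J. Funct. Anal. **255**, 1889 (2008).

[22] A. Carignan-Dugas, M. Alexander and J. Emerson, Quantum **3**, 173 (2019).
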